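\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\X}{\overline X}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Smooth varieties $n$--covered by curves of degree $2n-3$]{On smooth extremal varieties $n$--covered by curves of degree $2n-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A projective variety which contains a curve of low degree through several general points cannot span a large space. For two points this was understood by C.~Segre and by Bompiani, who recognized the Veronese varieties as the extremal cases. For arbitrary $n\geq 2$, Pirio and Tr\'epreau \cite{PT} gave a sharp bound $\overline\pi(r,n,\delta)-1$ for the dimension of the span of a variety of dimension $r+1$ containing an irreducible curve of degree $\delta\geq n-1$ through $n$ general points. As in \cite{PR}, a variety attaining the bound is called \emph{extremal} and is denoted by $\X(r+1,n,\delta)$. For $\delta\neq 2n-3$ these varieties are listed in \cite{PT}. They are all \emph{standard}: a birational map to a variety of minimal degree turns the covering curves into linear sections.
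\smallskip

The degree $2n-3$ behaves differently. For $n=3$, Pirio and Russo \cite[Theorem 5.7]{PR} proved that a smooth $\X(r+1,3,3)$ is a rational normal scroll, a product $\p^1\times Q^r$, or one of the four twisted cubics over simple Jordan algebras. In \cite{PR2} they showed that the singular ones also come from Jordan algebras. For $n\geq 4$ some non-standard examples with $n\leq 6$ appear in \cite{PT}, \cite[Section 4.5]{PR} and \cite{Pi}, but we know of no list of the smooth ones.
\smallskip

In this paper we classify the smooth $\X(r+1,n,2n-3)$ for every $n\geq 4$ and every $r$, see Theorem \ref{T:main}. This extends the theorem of Pirio and Russo from three points to any number of points, and it covers the whole range left open by \cite{PT} and \cite{PR}.

The main series consists of locally trivial bundles over $\p^1$. The possible fibres are the linear spaces, the quadrics, the varieties $\nu_2(\p^r)$, $\p^a\times\p^b$ and $G_2(\C^a)$, the spinor tenfold, the Cayley plane, the blow-ups of $\p^r$ along a linear subspace, and the hyperplane sections of $G_2(\C^5)$ and of the spinor tenfold. Each of them occurs for every $n\geq 2r+3$. A second series consists of the scrolls $\p(\O(2)^{2}\oplus\O(1)^{j})$ over $\p^{n-2}$. For $n=4$ and for $n\geq 7$ there is nothing else. For $n=5$ there are exactly three more families, fibred over $\p^2$. Denoting by $T$ the tangent bundle of the base, they are
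$$\p(\O(3)\oplus\O(2)\oplus T^{j}),\qquad \p(\O(2)^4\oplus T^{j})$$
and a bundle of smooth quadrics in $\p(\O(2)^4\oplus\O(1)^4\oplus T^{2j})$. For $n=6$ there is exactly one more family, namely $\p(\O(3)\oplus T^{j})$ over $\p^3$. The threefolds found in \cite[Section 4.5]{PR} for $n=5$ and $n=6$ are the first members of two of these families.
\smallskip

We reduce to $n=3$ by tangential projections, as in \cite{PT} and \cite{PR}, and there we use \cite{PR2}. These projections do not preserve smoothness, so we use them only to construct a map to $\p^1$, $\p^2$ or $\p^3$. The fibres of this map are studied by following their fundamental forms along a rational curve, an idea familiar from Mok's work \cite{Mok}. They turn out to be quadratically symmetric in the sense of Fu and Hwang, whose classification \cite{FH1,FH2} is the other main result on which we rely.
\medskip

Section \ref{S:prel} fixes the notation and recalls what we need from \cite{PR} and \cite{PR2}. The examples are constructed in Section \ref{S:ex}. In Section \ref{S:low} we produce the map to $\p^1$, $\p^2$ or $\p^3$, and in Section \ref{S:pencil} we describe the fibrations having the covering curves as sections. Section \ref{S:class} contains the classification.

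\section{Preliminaries and notation}\label{S:prel}

We work over $\C$. For a vector bundle $E$ we denote by $\p(E)$ the bundle of its one-dimensional quotients. We always set
$$d=n-1,\qquad\text{so that}\qquad 2n-3=2d-1\quad\text{and}\quad\overline\pi(r,n,2n-3)=d(r+2).$$
The hyperplane class is denoted by $H$.

Let $C$ be a smooth rational curve in the smooth locus of an irreducible variety $Y$, not necessarily complete, with normal bundle $\O(e)^k$, $e\geq1$. Let $C^{(1)}$ be its first infinitesimal neighbourhood and let $L$ be a line bundle with $L\cdot C=j\geq 0$. If we filter $H^0(Y,L)$ by the order of vanishing along $C$, the $i$-th quotient embeds in $H^0(\O(j-ie))\otimes S^i\C^k$. Therefore
\begin{align}
H^0(Y,L)&\hookrightarrow H^0(C,L)=\C^{j+1} &&\text{if } j<e,\label{E:low}\\
H^0(Y,L)&\hookrightarrow H^0(C^{(1)},L)=\C^{e(k+2)} &&\text{if } j=2e-1.\label{E:high}
\end{align}

A variety \emph{of type $e$} will be a smooth projective rational variety $Y$ of dimension $r+1\geq 2$, together with the family of deformations of a smooth rational curve with normal bundle $\O(e)^r$. We write $C$ for the general member, and the \emph{degree} of a divisor on $Y$ is its intersection number with $C$. The curve $C$ passes through $e+1$ general points and misses any given closed set of codimension two \cite[II.3]{Ko}. An effective divisor has non-negative degree, and positive degree if it moves. For $e\geq 2$, the blow-up of $Y$ at a general point has type $e-1$ with respect to the curves through that point. Pencils and nets are always understood to have no fixed component.

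We shall use the following results.

\begin{thm}[{\cite[Theorems 2.4 and 3.1]{PR}}]\label{T:PR}
Let $D$ be a Cartier divisor on a proper variety $Y$ of dimension $r+1$. Suppose that $n$ general points lie on an irreducible curve $C$ with $D\cdot C=\delta\geq n-1$.
\begin{enumerate}
\item One has $h^0(D)\leq\overline\pi(r,n,\delta)$. In case of equality $Y$ is rational, $|D|$ maps it birationally onto an $\X(r+1,n,\delta)$, and $C$ is smooth, rational and determined by the $n$ points.
\item If $D$ is nef, then $D^{r+1}\leq\delta^{r+1}/(n-1)^r$.
\end{enumerate}
\end{thm}

Replacing $D$ by a multiple shows that (2) holds for every $\delta>0$.

\begin{thm}[{\cite{PR2}, and \cite[Section 5]{PR} for $r=1$}]\label{T:XJC}
An $\X(r+1,3,3)$ is either one of the scrolls $S_{1\ldots122}$, $S_{1\ldots113}$, or the closure $X_{\mathbb J}$ of $\{(1:x:x^\#:N(x))\mid x\in\mathbb J\}$, where $\mathbb J$ is a Jordan algebra of rank three with adjoint $x^\#$ and norm $N$.
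\end{thm}

\begin{lemma}\label{L:normal}
A smooth non-degenerate variety $X\subset\p^{d(r+2)-1}$ of dimension $r+1$ is an $\X(r+1,n,2n-3)$ if and only if it contains a smooth rational curve of degree $2d-1$ with normal bundle $\O(d)^r$. In this case $X$ has type $d$, and the linear forms restrict isomorphically onto $H^0(C^{(1)},H)$.
\end{lemma}

\begin{proof}
Such a curve deforms through $d+1=n$ general points. Conversely, let $C$ be the general covering curve of an extremal $X$. It is smooth and rational, and its normal bundle $\bigoplus\O(a_i)$ has all $a_i\geq d$. The filtration above gives $h^0(H)\leq 2d+\sum\max(2d-a_i,0)$, which forces $a_i=d$. The rest follows from Theorem \ref{T:PR} and \eqref{E:high}.
\end{proof}

\section{Some examples of smooth varieties $\X(r+1,n,2n-3)$}\label{S:ex}

\subsection{Varieties parametrized by quadrics}
Let $q:V_1\to V_2$ be a quadratic map whose image spans $V_2$, and let $q(\cdot,\cdot)$ be its polarization. Set $k=\dim V_1$, $c=\dim V_2$, $V_0=\C$ and $V=V_0\oplus V_1\oplus V_2$. In the space $\p^{k+c}$ of lines of $V$, with coordinates $(t:y:w)$, let
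$$F=F_q=\overline{\{(1:y:q(y))\mid y\in V_1\}},\qquad o=(1:0:0).$$
The variety $F$ satisfies the equations $tw=q(y)$. It is preserved by the translations of $V_1$ and by the action $(t:sy:s^2w)$ of $s\in\C^*$. In particular the Lie algebra $\aut(\widehat F)\subset\operatorname{End}(V)$ of the affine cone over $F$ is graded. Its elements sending each $V_i$ to $V_{i-1}$ form the space
$$\g=\big\{(\lambda,A)\in V_1^*\oplus\Hom(V_2,V_1)\ \big|\ 2q(y,Aq(y))=\lambda(y)q(y)\text{ for all }y\big\}.$$
An element $\nu:V_2\to V_0$ of $\aut(\widehat F)$ satisfies $\nu(q(y))q(y)=0$, so it vanishes. Hence $\g$ is abelian. We shall be interested in the condition
\begin{equation}\tag{$*$}
\text{no non-zero $w\in V_2$ satisfies $Aw=0$ for all $(\lambda,A)\in\g$.}
\end{equation}

\begin{lemma}\label{L:sing}
Assume $(*)$. If $F$ is singular, then it has a singular point $p=(0:v:0)$ which is fixed by $\C^*$ and by $\exp\g$, and the line $\langle o,p\rangle$ lies in $F$.
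\end{lemma}

\begin{proof}
The singular locus is closed, invariant, and does not contain $o$. Letting $s\to0$ we see that it lies in $\{t=0\}$. If it contains $(0:0:w)$, then by $(*)$ some element of $\exp\g$ moves this point to one with $y\neq0$. Letting $s\to 0$ again we get a singular point $p=(0:v:0)$, and $q(v)=0$. The images $(\lambda(v):v:0)$ of $p$ are singular, so $\lambda(v)=0$.
\end{proof}

\begin{lemma}\label{L:lambda}
If $F$ is smooth, the map $\g\to V_1^*$, $(\lambda,A)\mapsto\lambda$, is injective.
\end{lemma}

\begin{proof}
Let $(0,A)\in\g$. The commutative product $y\cdot y'=Aq(y,y')$ satisfies $y\cdot y^2=0$. If $M_y$ is the multiplication by $y$, linearization gives $M_{y^2}=-2M_y^2$. Hence $(y^2)^2=0$, then $M_{y^2}^2=0$, and finally $M_y^4=0$.

Suppose that $v=y^2\neq0$ for some $y$. The orbit $(1:y+sv:q(y))$ is a line of $F$ through $p=(0:v:0)$. The affine tangent space of $F$ at $p$ is graded, so it contains $q(y)$. Since $F$ is smooth, this space is the limit of the tangent spaces along $\langle o,p\rangle$, namely $V_0\oplus\ker q(v,\cdot)\oplus q(v,V_1)$. Thus $q(y)=q(v,y')$ for some $y'$, and $v=M_{y'}v$. This contradicts the nilpotency of $M_{y'}$. Hence $A=0$.
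\end{proof}

Consider the following smooth varieties, each in its linear span.
\begin{enumerate}[label=(F\arabic*),start=0]
\item A linear space.
\item A quadric, the Veronese variety $\nu_2(\p^k)$, the Segre variety $\p^a\times\p^b$, the Grassmannian $G_2(\C^a)$ with $a\geq5$, the spinor variety $S^{10}\subset\p^{15}$, or the Cayley plane $\mathbb{OP}^2\subset\p^{26}$.\item The blow-up of $\p^k$ along a linear space $\Pi$ of codimension $s+1$, $1\leq s\leq k-1$, embedded by the quadrics through $\Pi$.
\item A smooth hyperplane section of $G_2(\C^5)$ or of $S^{10}$.
\end{enumerate}
The \emph{prolongation} of a variety $S\subset\p^N$ is the space of symmetric bilinear maps $P:\C^{N+1}\times\C^{N+1}\to\C^{N+1}$ such that $P(v,\cdot)\in\aut(\widehat S)$ for all $v$.

\begin{thm}[Fu--Hwang \cite{FH1}, with the list as completed in \cite{FH2}]\label{T:FH}
A smooth irreducible non-degenerate variety $S\subsetneq\p^N$ with non-zero prolongation is one of the following: a variety in {\rm(F1)--(F3)}; an isomorphic projection of a variety in {\rm(F1)} or {\rm(F2)}; a smooth linear section of $G_2(\C^5)$ of codimension $2$, or of $S^{10}$ of codimension $2$ or $3$.
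\end{thm}

\begin{prop}\label{P:fibres}
Every variety in {\rm(F0)--(F3)} is of the form $F_q$ and satisfies $(*)$. Conversely, a smooth $F_q$ satisfying $(*)$ is in {\rm(F0)--(F3)} or is an isomorphic projection of a variety in {\rm(F1)} or {\rm(F2)}.
\end{prop}

\begin{proof}
For (F0)--(F2) take the usual parametrization of an open cell. For (F3) restrict the map $q$ of $G_2(\C^5)$ or $S^{10}$ to a general hyperplane of $V_1$. The corresponding linear form is a skew form of rank $4$, respectively a non-pure spinor, so it cuts a smooth section.

The vectors violating $(*)$ form, together with $0$, an $\aut(\widehat F)$-submodule contained in $V_2$. In case (F1) the module $V$ is irreducible. In case (F2) its only non-zero proper submodule is the span of the exceptional divisor, which meets $V_1$. In case (F3) it is a sum of irreducible modules of dimensions $5$ and $4$ under $\mathfrak{sp}_4$, respectively $8$ and $7$ under $\mathfrak{so}_7$, whereas $c=3$, respectively $c=5$. So $(*)$ holds.

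Conversely, the polarization of $(t,y,w)\mapsto(t^2,ty,q(y))$ lies in the prolongation of $F_q$. So Theorem \ref{T:FH} applies when $c>0$, and we only have to exclude its last three cases. Let $\mathcal L=\{q=0\}\subset\p^{k-1}$ be the variety of lines of $F$ through the general point $o$. In these cases it is, in order, a twisted cubic and a smooth linear section of $G_2(\C^5)$ of codimension $2$ or $3$. For $(\lambda,A)\in\g$ set
$$P(y)=\lambda(y)y-Aq(y).$$
The brackets of $(\lambda,A)$ with the infinitesimal translations fix $o$, so they preserve $\mathcal L$. This says that $P$ lies in the prolongation of $\mathcal L$. In the first and third cases the latter is zero by Theorem \ref{T:FH}. Then $\g=0$ and $(*)$ fails.

In the second case $\mathcal L$ is the quintic del Pezzo fourfold. It is itself of the form $F_{q'}$, where $q'$ is a general restriction of the map of $G_2(\C^5)$. Write its coordinates as $y=(t',y',w')\in\C\oplus\C^4\oplus\C^3$. By the first case the space $\g$ of $F_{q'}$ is zero, so $\aut(\widehat{\mathcal L})$ preserves $\{t'=0\}$ and $\{t'=y'=0\}$. Hence the first coordinate of $P$ is a multiple of $t'^2$, and its first five coordinates depend only on $(t',y')$. On $\mathcal L$ we have $P(y)=\lambda(y)y$. It follows that $\lambda$ is a multiple of $t'$ and that $A$ takes values in $\C^3$. By Lemma \ref{L:lambda}, $\dim\g\leq 1$. Since $c=5$, condition $(*)$ fails again.
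\end{proof}

\subsection{The associated models over $\p^1$}
Let $F=F_q$ and $d\geq2$. The bundle
\begin{equation}\label{E:split}
\O(1-2d)\ \oplus\ V_1\otimes\O(1-d)\ \oplus\ V_2\otimes\O(1)
\end{equation}
on $\p^1$ contains a bundle of cones over $F$, because up to a scalar its transition function comes from the action of $\C^*$. The sheaf $\g\otimes\O(-d)$ acts on it. Given
$$\tau\in\g\otimes H^1(\p^1,\O(-d)),$$
we reglue \eqref{E:split} over the two standard charts by $\exp\tau$, and we call $E_\tau$ the dual of the result. This gives a locally trivial bundle with fibre $F$,
$$X(F,\tau)\subset\p(E_\tau).$$
The bundle $E_\tau$ has a filtration with quotients $\O(2d-1)$, $\O(d-1)^k$ and $\O(-1)^c$. The point $o$ defines a section of tautological degree $2d-1$ with normal bundle $\O(d)^k$.

\begin{prop}\label{P:ex1}
Let $F$ be a variety of dimension $r$ in {\rm(F0)--(F3)}. If $E_\tau$ is ample, then $H^0(E_\tau)$ embeds $X(F,\tau)$ as a smooth $\X(r+1,n,2n-3)$. Such a $\tau$ exists whenever $n\geq 2r+3$.
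\end{prop}

\begin{proof}
If $E_\tau$ is ample then $h^0(E_\tau)=\chi(E_\tau)=d(r+2)$, and Lemma \ref{L:normal} applies.

Let $(\lambda_i,A_i)$ be a basis of $\g$. By Lemma \ref{L:lambda} it has at most $r$ elements. For $d\geq2r+2$ consider the \v Cech classes $\xi_i=x_0^{-2i}x_1^{2i-d}$, $1\leq i\leq r$, and let $\tau=\sum(\lambda_i,A_i)\otimes\xi_i$. The classes $x_0\xi_i$ and $x_1\xi_i$ are independent in $H^1(\O(1-d))$. By $(*)$, the connecting map
$$V_2\otimes H^0(\O(1))\longrightarrow V_1\otimes H^1(\O(1-d))$$
is then injective. So $H^0(E_\tau^*)=0$, which means that $E_\tau$ is ample.
\end{proof}

\subsection{Models over $\p^{n-2}$, $\p^2$ and $\p^3$}
On $\p^2$ we have $T\simeq T^*(3)$. Hence $\E=\O(2)^4\oplus\O(1)^4\oplus T^{2j}$ admits an everywhere non-degenerate section of $S^2\E(-3)$. Two such sections differ by a self-adjoint automorphism of $\E$. This has a self-adjoint square root, so the two sections are equivalent. We denote by $\mathcal Q_j\subset\p(\E)$ the corresponding bundle of smooth quadrics.

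\begin{prop}\label{P:ex2}
In their tautological embeddings, the following varieties are smooth $\X(r+1,n,2n-3)$ for every $j\geq0$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$n$ & base & $X$ & $r+1$\\ \hline
$n\geq4$ & $\p^{n-2}$ & $\p(\O(2)^2\oplus\O(1)^j)$ & $n-1+j$\\
$5$ & $\p^2$ & $\p(\O(3)\oplus\O(2)\oplus T^j)$ & $3+2j$\\
$5$ & $\p^2$ & $\p(\O(2)^4\oplus T^j)$ & $5+2j$\\
$5$ & $\p^2$ & $\mathcal Q_j$ & $8+4j$\\
$6$ & $\p^3$ & $\p(\O(3)\oplus T^j)$ & $3+3j$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
The five bundles are very ample. They have $d(d+1+j)$, $16+8j$, $24+8j$, $36+16j$ and $20+15j$ sections, that is $d(r+2)$ in each case. It remains to exhibit a curve as in Lemma \ref{L:normal}. Recall that $T_{\p^a}$ restricts to $\O(a+1)^a$ on a rational normal curve.

In the first row take the graph of a rational normal curve in $\p^1\times\p^{d-1}=\p(\O(2)^2)$. Its degree is $2d-1$, and its normal bundle is an extension of $\O(d)^j$ by $\O(d)^{d-1}$.

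In the next three rows take the section over a smooth conic given by a general surjection of $\O(6)\oplus\O(4)$, or of $\O(4)^4$, onto $\O(7)$. The kernel is $\O(3)$ or $\O(3)^3$. So the vertical conormal bundle, twisted by $\O(7)$, is built from copies of $\O(3)$. For $\mathcal Q_j$, the section lies in $\p(\O(2)^4)\subset\mathcal Q_j$, and the summand $\O(1)^4$ contributes $\O(2)^4/\O(-1)=\O(3)^3$. As the conic has normal bundle $\O(4)$, the section has normal bundle $\O(4)^r$.

In the last row take a twisted cubic in $\p(\O(3))=\p^3$. It has normal bundle $\O(5)^2$ in $\p^3$, and $\p^3$ has normal bundle $T^*(3)^j$ in $X$.
\end{proof}

\section{Linear systems of low degree on an $\X(r+1,n,2n-3)$}\label{S:low}

\begin{lemma}\label{L:three}
Let $Y$ be a variety of type $2$ carrying a divisor of degree $3$ with $2r+4$ sections. Every prime divisor $D\subset Y$ of degree one lies in a member of exactly one pencil of degree one. There are at most three pencils of degree one on $Y$.
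\end{lemma}

\begin{proof}
Divisors of degree zero miss $C$. So such a pencil is given by two sections of $\O(D)$ on a Zariski neighbourhood of $C$, and uniqueness follows from \eqref{E:low}.

By Theorem \ref{T:PR}, $Y$ is birational to one of the varieties of Theorem \ref{T:XJC}. In the models below the general curve lies in the smooth locus and misses any given set of codimension two. The birational map is therefore an isomorphism near $C$, and we may argue on these models.

The two scrolls are birational to quadrics of rank $4$ and $3$, with the twisted cubics becoming plane sections. The prime divisors of degree one are the linear spaces of the rulings, which form two pencils and one pencil respectively.

Let $G$ be the identity component of the group of projective automorphisms of $X_{\mathbb J}$. We use its description in \cite[Section 4.3]{PR}. It contains the translations of $\mathbb J$ and their conjugates by the inversion. Hence it contains $x\mapsto-x^{-1}$, and its open orbit $\Omega\supset\mathbb J$ contains the twisted cubic obtained as the closure of the line spanned by the unit. The general twisted cubic is the image of this one by an automorphism, so it lies in $\Omega$ too.

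The translates of $D$ by $G$ are linearly equivalent and have no common point in $\Omega$. By \eqref{E:low} they span a pencil, which is $G$-invariant and has no base point in $\Omega$. General lines of $\mathbb J$ are twisted cubics of the family. So on $\mathbb J$ the pencil is spanned by $1$ and a linear form $\lambda$. By invariance $\lambda(x^{-1})$ is a homographic function of $\lambda(x)$, and by homogeneity it is a multiple of $1/\lambda(x)$. Since $x^{-1}=x^\#/N(x)$, the form $\lambda$ divides the cubic form $N$.
\end{proof}

\begin{lemma}\label{L:descent}
Let $Y$ be of type $e$, and let $Z$ be the exceptional divisor of its blow-up at a very general point $x$. Consider a linear system on $\Bl_xY$ without fixed components, whose dimension and degree both equal $j$, where $1\leq j\leq e-2$. Write its class as $L-\mu Z$, with $L$ a class on $Y$.
\begin{enumerate}
\item If the system contracts $Z$ to a point, then $\mu=0$.
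\item If $j\leq e-3$ and $\mu\neq0$, then $\mu=1$, $L$ has degree $j+1$ and $h^0(L)=j+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:low} the system is complete. Let $\Phi_i$ be the space of initial forms of degree $i$ at $x$ of the sections of $L$. Since $\operatorname{Pic}Y$ is countable, the dimensions of the $\Phi_i$ are constant near $x$. Differentiating a section with respect to the point where it vanishes gives Cartan's property: the partial derivatives of the elements of $\Phi_i$ lie in $\Phi_{i-1}$, see \cite{GH}. In particular, if $i\geq1$ and $\dim\Phi_i\leq1$, then $\dim\Phi_{i+1}\leq\dim\Phi_i$. Indeed, a form whose partial derivatives are proportional is a power of a linear form.

(1) Suppose $\mu\geq1$. The hypothesis means that $\dim\Phi_\mu=1$, so $\Phi_\mu,\ldots,\Phi_{\mu+j}$ all have dimension one. Up to a scalar there is a unique section $\sigma_x$ of multiplicity $\mu+j=L\cdot C$ at $x$. Its derivatives with respect to $x$ have multiplicity at least $\mu+j-1$, so they lie in a space of dimension two containing $\sigma_x$. Hence $x\mapsto[\sigma_x]$ is constant along a prime divisor $D$ through $x$, and $\sigma_x$ vanishes on $(\mu+j)D$. As $D$ moves, it has degree one and $|D|$ is a pencil. The divisors
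$$\operatorname{div}(\sigma_x)-jD+D_1+\cdots+D_j,\qquad D_i\in|D|,$$
then fill the given system. So $D$ is a fixed component, a contradiction.

(2) The class $L-(\mu-1)Z$ has degree $j+1<e-1$. By \eqref{E:low} it has at most $j+2$ sections, so $\dim\Phi_{\mu-1}\leq 1$. If $\mu\geq2$ this gives $\dim\Phi_\mu=1$, contrary to (1).
\end{proof}

\begin{thm}\label{T:tri}
Let $X$ be a smooth $\X(r+1,n,2n-3)$ with $n\geq4$. One of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $X$ carries a pencil of degree one.
\item $n=5$, a net $|L|$ of degree $2$ defines a dominant map $g:X\map\p^2$, and $h^0(H-2L)=4$.
\item $n=6$, a system $|L|$ of degree $3$ without fixed components defines a dominant map $g:X\map\p^3$, and $H-3L$ is effective.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)} the general fibre of $g$ is irreducible, $g$ is smooth along $C$, and $g$ maps $C$ isomorphically onto a general conic, respectively a general twisted cubic.
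\end{thm}

\begin{proof}
Choose $x_1,\ldots,x_{d-2}\in X$ generic and independent over a countable algebraically closed field of definition of $X$. Let $Y_i$ be the blow-up of $x_1,\ldots,x_i$. It has type $d-i$. Let $Z_1,\ldots,Z_i$ be the exceptional divisors. The class $H_i=H-2(Z_1+\cdots+Z_i)$ has degree $2(d-i)-1$ and at least $(d-i)(r+2)$ sections. By Lemma \ref{L:three}, each $Z_i$ is contracted by a unique pencil $P_i$ of degree one on $Y_{d-2}$.

The permutations of the $x_i$ are induced by automorphisms of the field $\C$. So the $P_i$ are either all equal or pairwise distinct. If they are all equal, repeated use of Lemma \ref{L:descent}(1) gives (a). Otherwise $d-2\in\{2,3\}$ by Lemma \ref{L:three}.

In the latter case $P_{d-2}$ descends to $Y_{d-3}$ and does not contract $Z_{d-3}$. By Lemma \ref{L:descent}(2) it consists of the members through $x_{d-3}$ of a net $|L_0|$ of degree $2$ on $Y_{d-4}$. Since the pencil has no fixed component, the image of the net is not a curve, so it is $\p^2$. By \eqref{E:low}, $C$ is mapped isomorphically onto a conic, which passes through five general points. The map of normal bundles $\O(4)^r\to\O(4)$ is non-zero, hence surjective.

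The pull-back of the conic is a member of $|2L_0|$, and it is integral by Bertini's theorem. It is smooth along $C$, which has normal bundle $\O(4)^{r-1}$ in it. By \eqref{E:high}, $H_{d-4}$ has at most $4(r+1)$ sections on this divisor. Together with \eqref{E:low} this gives
\begin{equation}\label{E:four}
h^0(H_{d-4}-2L_0)=4.
\end{equation}
For $d=4$ we are in case (b).

Let $d=5$. The net does not come from $X$, because six general points of $\p^2$ lie on no conic. By Lemma \ref{L:descent}(2) we have $L_0=L-Z_1$, where $L$ has degree $3$ and $h^0(L)=4$. The image of $X$ in $\p^3$ dominates $\p^2$. If it were a surface, it would have degree at most $9/5$ by Theorem \ref{T:PR}(2), which is absurd. So it is $\p^3$. As before, $C$ is mapped isomorphically onto a general twisted cubic, and $\O(5)^r\to\O(5)^2$ is surjective.

By \eqref{E:four} the class $L'=H-2L$ also has degree $3$ and four sections. The moving parts of $|L-Z_1-Z_2|$ and $|L'-Z_1-Z_2|$ are pencils of degree one contracting $Z_3$, so both equal $P_3$. Hence a general member of $|L|$ is contained in a member of $|L'|$, and $H-3L$ is effective.

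Finally, apply Theorem \ref{T:PR}(2) to the Stein factorization of a resolution of $g$. The degree of its finite part is at most $2^2/4$ in case (b) and $3^3/5^2$ in case (c). So it is one.
\end{proof}

\section{Fibrations having the covering curves as sections}\label{S:pencil}

In this section $Y\subset\p^N\times\p^1$ is an irreducible closed subvariety of dimension $k+1$, and $f:Y\to\p^1$ is the projection. We assume that $f$ has a section $C$ in the smooth locus of $Y$ such that
\begin{itemize}
\item $N_{C/Y}=V_1\otimes\O(d)$ and $H\cdot C=2d-1$, where $\dim V_1=k$ and $d\geq3$;
\item the linear forms of $\p^N$ map onto $H^0(C^{(1)},H)$.
\end{itemize}
Let $E\subset f_*H$ be the subsheaf generated by the linear forms, so that $Y\subset\p(E)$. By \eqref{E:high},
\begin{equation}\label{E:same}
H^0(E)=H^0(Y,H)=H^0(C^{(1)},H).
\end{equation}

\begin{prop}\label{P:form}
There are $q$ and $\tau$ such that $Y\subset\p(E)$ is isomorphic to $X(F_q,\tau)\subset\p(E_\tau)$, with $C$ corresponding to $o$. Moreover $F_q$ satisfies $(*)$.
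\end{prop}

\begin{proof}
Let $E^i\subset E$ be the subsheaf of sections vanishing to order $i$ along $C$. The bundle $f_*(H|_{C^{(1)}})$ is an extension of $\O(2d-1)$ by $\O(d-1)^k$, so it is globally generated. By \eqref{E:same} it equals $E/E^2$. Since $H^1(E)=0$, the bundle $E^2$ has no cohomology. Thus $E^2=V_2^*\otimes\O(-1)$ for some vector space $V_2$.

The quotient $E^i/E^{i+1}$ embeds in $S^iV_1^*\otimes\O(2d-1-id)$. For $i=2$ this gives a constant map $V_2^*\to S^2V_1^*$, so $E^3$ is again a sum of copies of $\O(-1)$. For $i\geq3$ there is no non-zero map from $\O(-1)$ to $\O(2d-1-id)$. Hence $E^3=E^4=\cdots=0$. We obtain a quadratic map $q:V_1\to V_2$ whose image spans $V_2$, and the graded bundle of $E^*$ is \eqref{E:split}.

Split the filtration over each of the two standard charts of $\p^1$. Formally along $C$, the variety $Y$ is then a graph
$$w=q(y)+q_3(y)+q_4(y)+\cdots,$$
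where $q_i$ is homogeneous of degree $i$, with coefficients regular on the chart. A change of splitting acts through the unipotent group $U$ of the maps $(t,y,w)\mapsto(t+\lambda(y)+\nu(w),\,y+Aw,\,w)$. Suppose that $q_3=\cdots=q_{i-1}=0$ on both charts, for some $i\geq3$. Then the two splittings differ by a map to the subgroup $U_i\subset U$ which preserves the graph $w=q(y)$ up to order $i-1$. An element $u\in U_i$ replaces $q_i$ by $q_i+\chi(u)$, where
$$\chi:U_i\longrightarrow S^iV_1^*\otimes V_2$$
is a homomorphism of unipotent groups with kernel $U_{i+1}$. The class of $q_i$ is therefore a global section of $\operatorname{Coker}(\chi)\otimes\O((2-i)d)$, and so it vanishes. The morphism $U_i\to\chi(U_i)$ has a section, so we can change the splittings to make $q_i=0$.

The chain of the $U_i$ is stationary, so only finitely many changes are needed. Hence $Y$ is the product of $F_q$ with the base over each chart. The stabilizer of $F_q$ in $U$ is $\exp\g$, which gives $Y=X(F_q,\tau)$. A vector violating $(*)$ would span a subbundle $\O(1)\subset E^*$. This is impossible, since $E$ is globally generated.
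\end{proof}

\begin{prop}\label{P:smoothfibre}
Suppose that $F=F_q$ is smooth. Then $F$ is in {\rm(F0)--(F3)}. Moreover, either $E$ is ample, or all the fibres of $f$ pass through a common point of $\p^N$.
\end{prop}

\begin{proof}
A common point is the same thing as a section of $f$ of $H$-degree zero. We go through the cases of Proposition \ref{P:fibres}. In case (F0) the bundle $E$ is ample.

Suppose that $F$ is in (F1) or (F2), or is an isomorphic projection of such a variety. We claim that $f$ has a section whose $H$-degree $a$ is at most the degree of every summand of $f_*H$. Since $a\geq0$, the bundle $f_*H$ is then globally generated. By \eqref{E:same} it equals $E$, so $F$ is linearly normal. If $E$ is not ample, then $a=0$.

For (F1) the structure group can be taken reductive. By Grothendieck's theorem \cite{Gr} it reduces to a maximal torus. The least degree of a summand of $f_*H$ is attained at an extremal weight, and the corresponding point of $F$ gives the section.

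For (F2), $Y$ is the blow-up of a bundle $\p(W)$ along a subbundle $\p(W/W')$, where $\rk W'=s+1$. We normalize $W$ so that $C$ corresponds to a quotient $W\to\O$. Its kernel is $N^*_{C/Y}=\O(-d)^k$. The directions joining $o$ to $\Pi$ form a fixed subspace of $V_1$. Hence
\begin{equation}\label{E:W}
W/W'=\O(-d)^{k-s},\qquad \deg W'=-sd,\qquad f_*H=(W'\cdot W)(2d-1),
\end{equation}
where $W'\cdot W\subset S^2W$. The exceptional divisor is $\p(W')\times_{\p^1}\p(W/W')$, and the direct image of the restriction of $H$ to it is $W'(d-1)^{k-s}$. So it contains a section whose degree $a$ is the least degree of a summand of $W'(d-1)$. The summands of $W$ have degree at least $-d$, so those of $f_*H$ have degree at least $a$. The claim is proved.

In case (F3) the variety $F$ is cut out by quadrics. Its secant variety is the whole space by Zak's theorem on linear normality, so $q$ is dominant by Terracini's lemma. Hence no quadric containing $F$ lies in $S^2V_2^*$. The bundle $I\subset S^2E$ of quadrics containing the fibres is thus an extension of bundles $\O(4d-2-id)$ with $i\leq3$, and it is ample. If $E$ is not ample it has a quotient $\O$. The induced map $I\to\O$ is zero, so this quotient is a section of $f$ of degree zero.
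\end{proof}

\section{Classification of smooth varieties $\X(r+1,n,2n-3)$}\label{S:class}

\begin{thm}\label{T:main}
Let $n\geq4$ and $r\geq1$. Up to projective equivalence, the smooth varieties $\X(r+1,n,2n-3)\subset\p^{(n-1)(r+2)-1}$ are exactly the varieties of dimension $r+1$ in the following list, in their tautological embeddings:
\begin{enumerate}[label=\rm(\roman*)]
\item $X(F,\tau)$, where $F$ is in {\rm(F0)--(F3)} and $E_\tau$ is ample;
\item $\p(\O(2)^2\oplus\O(1)^j)$ over $\p^{n-2}$, with $j\geq1$;
\item for $n=5$, $\p(\O(3)\oplus\O(2)\oplus T^j)$, $\p(\O(2)^4\oplus T^j)$ or $\mathcal Q_j$ over $\p^2$, with $j\geq0$;
\item for $n=6$, $\p(\O(3)\oplus T^j)$ over $\p^3$, with $j\geq0$.
\end{enumerate}
\end{thm}

These varieties are smooth and extremal by Propositions \ref{P:ex1} and \ref{P:ex2}. Conversely, let $X$ be a smooth $\X(r+1,n,2n-3)$. We treat the three cases of Theorem \ref{T:tri} in turn.

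\subsection{Varieties with a pencil of degree one}
Let $|D|$ be the pencil, $B$ its base scheme and $Y\subset X\times\p^1$ its graph. The curve $C$ misses $B$ and is a section of $Y\to\p^1$. By Lemma \ref{L:normal} and Proposition \ref{P:form} we have $Y=X(F,\tau)$, and the fibres are the members of the pencil.

We first prove that $F$ is smooth. Otherwise let $p$ be the singular point given by Lemma \ref{L:sing}. It defines a section $\Gamma$ of $Y$. The line $\ell=\langle o,p\rangle$ defines a ruled surface in $Y$, on which $C$ and $\Gamma$ are disjoint sections and $C^2=d$. Hence $C\equiv\Gamma+d\ell$.

The fibres are hypersurfaces of the smooth variety $X$, so their Zariski tangent spaces along $\Gamma$ form the pull-back of $T_X$. On the other hand, this bundle is associated with a representation of $\C^*\ltimes\exp\g$, and the component of the transition function in $\C^*$ is a $d$-th power. So its degree is divisible by $d$. Therefore $d$ divides $-K_X\cdot C=rd+2$. This is impossible, as $d\geq3$.

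Now Proposition \ref{P:smoothfibre} applies. If $B=\emptyset$, then $X=Y$ and $E$ is ample, so we are in case (i).

Suppose $B\neq\emptyset$. Then $B$ is a divisor on $F$, and $h^0(F,\O(B))=1$ because $h^0(D)=2$ and $H^1(\O_X)=0$. On the varieties in (F0), (F1) and (F3) every non-zero effective divisor moves. So $F$ is in (F2) and $B$ is supported on the exceptional divisor. The exceptional divisor of $Y\to\p(W)$ is then $B_{\rm red}\times\p^1$, so that $W'(d-1)$ is trivial. By \eqref{E:W} this gives $d=s+1$ and
$$W=\O(1-d)^d\oplus\O(-d)^{j},\qquad j=r-s\geq1.$$
Thus $E=\big(S^2\C^d\otimes\O(1)\big)\oplus\big(\C^d\otimes\C^j\otimes\O\big)$, and $X$ is the set of points $(u^2\otimes z:u\otimes v)$ with $u\in\C^d$, $z\in\C^2$ and $v\in\C^j$. This is case (ii).

\subsection{The maps to $\p^2$ and $\p^3$}\label{SS:common}
Assume that we are in case (b) or (c). Let $Q=g(C)$, and let $Y\subset X\times Q$ be the closure of the family of general fibres of $g$ over $Q$. It is smooth along $C$, and $N_{C/Y}=\O(d)^k$ with $k=r-1$ or $k=r-2$. By Lemma \ref{L:normal} it satisfies the hypotheses of Section \ref{S:pencil}. So $Y=X(F,\tau)\subset\p(E)$, where $F$ is the closure of a general fibre of $g$.

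Let $\ell\subset X$ be a line through a general point. Since $H-2L$ is effective, $0\leq 2L\cdot\ell\leq1$. Hence
\begin{equation}\label{E:line}
L\cdot\ell=0,
\end{equation}
and $\ell$ misses the base locus of $|L|$. Outside this locus $F$ is smooth by generic smoothness. Lemma \ref{L:sing} now shows that $F$ is smooth.

On the target of $g$, consider the direct image of $H$ from a resolution of $g$, and its subsheaf generated by the linear forms. Let $\E$ be the double dual of this subsheaf. Since $Q$ is general, $\E|_Q=E$. The normal bundle of $Q$ is $\O(4)$ or $\O(5)^2$. The filtration of $E$ gives $h^0(E(-d))\leq d$ and $h^0(E(-2d))=0$. Filtering by the order of vanishing along $Q$ we get $h^0(\E)\leq d(r+2)$. Therefore
$$H^0(\E)=H^0(X,H),$$
and this space maps onto $H^0(E)$. If $\E$ is a very ample bundle, $X$ is thus the closure in $\p(\E)$ of the union of the general fibres.

We shall use twice the following remark.

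\begin{lemma}\label{L:conic}
Let $\G$ be a vector bundle on $\p^2$ and let $Q$ be a smooth conic. If $\G|_Q$ is globally generated and $H^0(\G)\to H^0(\G|_Q)$ is surjective, then $H^1(\G(i))=H^2(\G(i))=0$ for $i\geq-2$.
\end{lemma}

\begin{proof}
For $i\geq0$ the map $H^0(\G(i))\to H^0(\G(i)|_Q)$ is surjective and $H^1(\G(i)|_Q)=0$. So $H^p(\G(i-2))\simeq H^p(\G(i))$ for $p=1,2$, and we conclude by Serre vanishing.
\end{proof}

\subsection{Varieties over $\p^2$}
Let $d=4$. The sections of $\E(-2)$ are those of $H-2L$. By Subsection \ref{SS:common} they restrict isomorphically onto $H^0(\E(-2)|_Q)=\C^4$, so $H^1(\E(-4))$ embeds in $H^1(\E(-2))$. By Lemma \ref{L:conic},
$$H^1(\E(i))=0\qquad\text{for $i=-4$ and for $i\geq-2$.}$$
So $H^1(\E(-3))$ is a direct summand of the graded module $\bigoplus_iH^1(\E(i))$. By Horrocks' theorem \cite{Ho}, this module determines a bundle on $\p^2$ up to line bundle summands. Hence $\E=T^j\oplus\E'$, where $\E'$ is $0$-regular and $H^1(\E'(i))=0$ for $i\geq-4$.

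Suppose that a direct summand $\mathcal R$ of $\E'$ is $(-i)$-regular, with $0\leq i\leq2$. Then $\mathcal R(-i)$ is globally generated, so every non-zero map $\mathcal R\to\O(i)$ splits. After removing the summands $\O(i)$, Serre duality gives $H^2(\mathcal R(-i-3))=0$. What remains is therefore $(-i-1)$-regular. Applying this for $i=0,1,2$ we get
$$\E=\O^{a_0}\oplus\O(1)^{a_1}\oplus T^j\oplus\E^+,\qquad \E^+=\O(2)^{a_2}\oplus\mathcal R,$$
with $\mathcal R(-3)$ globally generated. Since $4=h^0(\E(-2))\geq a_2+3\rk\mathcal R$, we find
$$\E^+=\O(2)^4\qquad\text{or}\qquad\E^+=\O(3)\oplus\O(2).$$
Computing $\chi(\E(-2)|_Q)$ from this decomposition and from the filtration of $E$ gives
\begin{equation}\label{E:count}
3a_0+a_1=4c.
\end{equation}
If $c=0$, then $X=\p(\E^+\oplus T^j)$, as in (iii).

Let $c>0$. We claim that the effective class $L|_F$ is trivial. By \eqref{E:line} it has degree zero on the lines through a general point of $F$. If it were non-trivial, then by Proposition \ref{P:smoothfibre} the fibre $F$ would be $\nu_2(\p^k)$ or a variety in (F2). The class $L|_F$ would be a positive multiple of that of the hyperplanes, respectively of the hyperplanes through $\Pi$. In both cases $h^0(F,H-2L)\leq1$. But $h^0(F,H-2L)\geq\rk\E^+\geq2$, which proves the claim.

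So $F$ contains no base point of $|L|$, and $E$ is ample by Proposition \ref{P:smoothfibre}. Thus $a_0=0$, and $a_1=4c$ by \eqref{E:count}. From $1+k+c=\rk\E\geq4c+2$ we get $k>3c$. The only varieties in (F1)--(F3) with this property are quadrics. Hence $c=1$, $a_1=4$, and $X$ is a divisor of relative degree two in $\p(\E)$.

All its fibres over the general conic $Q$ are isomorphic to $F$. So the discriminant divisor misses $Q$, and it is empty. Consequently $\E$ is isomorphic to a twist of its dual. This isomorphism exchanges $\O(1)^4$ with the summands of highest slope, so $\E^+=\O(2)^4$ and $\E\simeq\E^*(3)$. Finally, the pairing $T\otimes T\to\O(3)$ is unique up to a scalar and is skew. A non-degenerate symmetric form on $\E$ therefore induces a non-degenerate skew form on the multiplicity space of $T$, and $j$ is even. Thus $X=\mathcal Q_{j/2}$, as in (iii).

\subsection{Varieties over $\p^3$}
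Let $d=5$. A non-zero section of $H-3L$ gives a map $\O(3)\to\E$. It does not vanish on $C$, since $H-3L$ has degree zero. So its restriction to $Q$ splits the surjection $E\to\O(9)$.

The class of $E/E^2$ as an extension of $\O(9)$ by $\O(4)^k$ is the image of $\tau$ in $V_1^*\otimes H^1(\O(-5))$. This image is therefore zero, and $\tau=0$ by Lemma \ref{L:lambda}. As $E$ is globally generated, $c=0$. So $F$ is linear, and it remains to prove that $\E=\O(3)\oplus T^j$. This is clear for $k=0$, so let $k>0$.

Let $G$ be the double dual of $\E/\O(3)$. Then $G|_Q=\O(4)^k$, so $k=3j$ and $c_1(G)=4j$ for some $j$. Filtering along $Q$ shows that $H^0(G)$ embeds in $H^0(G|_Q)$. Comparing dimensions we get
\begin{equation}\label{E:G}
H^0(\E)/H^0(\O(3))=H^0(G)=H^0(G|_Q)=\C^{15j}.
\end{equation}
These sections generate $G$ outside a set of codimension two.

\smallskip
\emph{Step 1: $h^0(G(-1))\geq4j$.} Let $Z$ be the exceptional divisor of the blow-up of $\p^3$ at a general point $p\in Q$, and let $\pi:\Bl_p\p^3\to\p^2$ be the projection. The space $M=H^0(G(-Z))$ has dimension $12j$. Let $\G$ be the double dual of the subsheaf of $\pi_*G(-Z)$ generated by $M$. On a general line $\ell$ the bundle $G$ is globally generated of degree $4j$, so $\rk\G\leq h^0(G|_\ell(-1))=4j$.

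The image $Q'=\pi(Q)$ is a general conic. On the smooth surface $\pi^{-1}(Q')$ the curve $Q$ has self-intersection $4$, while $G(-Z)|_Q=\O(3)^{3j}$. So the sections of $G(-Z)$ on this surface embed in $H^0(\O(3))^{3j}$, and by \eqref{E:G} they all come from $M$. Hence $M$ maps onto $H^0(\G|_{Q'})$, and Lemma \ref{L:conic} applies. The second difference of the Hilbert polynomial of $\G$ gives
$$h^0(\G)-2h^0(\G(-1))+h^0(\G(-2))=\rk\G\leq4j.$$
Therefore $h^0(\G(-1))\geq4j$. A section of $\G(-1)$ defines a section of $G(-1)$ outside finitely many lines, and it extends because $G$ is reflexive.

\smallskip
\emph{Step 2: $G=T^j$.} Let $U=H^0(G(-1))$, and let $K$ and $G'$ be the kernel and the image of $U\otimes\O\to G(-1)$. Set $\rho=\rk G'\leq3j$. Since $G'|_Q\subset\O(1)^{3j}$, we have $c_1(G')\leq\rho/3$.

The space $U$ embeds in $H^0(G(-1)|_Q)=H^0(\O(1))^{3j}$. So no non-zero element of $U$ vanishes at two general points. Hence $H^0(K|_\ell)=0$ for a general line $\ell$, which gives $c_1(G')\geq\rk K$. Therefore
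$$j\geq\rho/3\geq c_1(G')\geq\rk K=\dim U-\rho\geq j,$$
and equality holds throughout. Thus $\dim U=4j$, $K|_\ell=\O(-1)^j$, and $G'=G(-1)$ outside a set of codimension two.

Restriction to $Q$ shows that $\Hom(G',\O)=0$, so $U^*$ embeds in $H^0(K^*)$. On a general plane the sheaf $K^*$ has at most $2j+j$ sections, because $K^*|_\ell=\O(1)^j$. So $h^0(K^*(-1))\geq j$. These sections restrict injectively to $\ell$, since $K^*(-1)|_\ell=\O^j$. They define a map $\O^j\to K^*(-1)$ of reflexive sheaves which is an isomorphism along $\ell$, hence everywhere. So $K=\O(-1)^j$ and $U^*=H^0(K^*)$. The Euler sequence gives $G'=T(-1)^j$, and $G=T^j$.

\smallskip
By \eqref{E:G} the map $\E\to T^j$ is surjective on global sections, so it is surjective. Its kernel is $\O(3)$, and the extension splits because $H^1(T^*(3))=0$. This is case (iv), and Theorem \ref{T:main} is proved.\qed

\subsection{Consequences}
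Combining Theorem \ref{T:main} with \cite[Theorem 5.7]{PR} we obtain the following.

\begin{coro}
Let $X$ be a smooth $\X(r+1,n,2n-3)$ of Picard number one, with $n\geq3$ and $r\geq1$. Then either $n=3$ and $X$ is one of the four twisted cubics over simple Jordan algebras, or $n=6$ and $X=\nu_3(\p^3)$.
\end{coro}

When $F$ is homogeneous, the varieties in (i) form a finite list for each $n$, which can be read off from the root system. Let $\widehat G$ be the identity component of the linear group of $\widehat F$. A dominant cocharacter $\nu$ of $\widehat G$ defines a bundle $X_\nu\subset\p(E_\nu)$ over $\p^1$ with fibre $F$. Let $\nu_0$ be the one giving \eqref{E:split}.

\begin{coro}\label{C:hom}
For $F$ in {\rm(F0)} or {\rm(F1)}, the varieties in {\rm(i)} are the $X_\nu$ such that $E_\nu$ is ample and $\nu_0-\nu$ is a sum of positive coroots.
\end{coro}

\begin{proof}
By \cite{Gr} every $\widehat G$-bundle on $\p^1$ comes from some $\nu$. By Ramanathan's theorem \cite{Ra}, it degenerates to the bundle of $\nu_0$ if and only if $\nu_0-\nu$ is a sum of positive coroots. The bundles $X(F,s\tau)$ with $s\neq0$ are isomorphic to each other and degenerate to $X(F,0)=X_{\nu_0}$. Conversely, suppose that $X_\nu$ degenerates to $X_{\nu_0}$. Then $\chi(E_\nu)=d(r+2)$, and the section $o$ deforms to a section of $X_\nu$ with normal bundle $\O(d)^r$. If $E_\nu$ is ample, then $X_\nu$ is of the form $X(F,\tau)$ by Lemma \ref{L:normal} and Proposition \ref{P:form}.
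\end{proof}

For instance, write $A=\bigoplus\O(\alpha_i)$ and $A'=\bigoplus\O(\alpha'_i)$, with non-negative degrees such that $\sum\alpha_i=\sum\alpha_i'=n-1$. The bundles $E_\nu$ are the ample ones among the following:
\begin{itemize}
\item $A(n-2)$, when $F$ is linear;
\item $(S^2A)(-1)$, when $F$ is a Veronese variety;
\item $(A\otimes A')(-1)$, when $F$ is a Segre variety;
\item the twists by $\O(n-2)$ of the orthogonal bundles whose positive degrees add up to one of $n-1,n-3,\ldots$, when $F$ is a quadric of dimension at least $3$.
\end{itemize}

\begin{rem}
The varieties in (ii), and those in (i) whose fibre is linear, a Veronese variety or in (F2), are birational images of rational normal scrolls of degree $n-1$. They belong to the standard varieties of \cite{PT}.

We have not classified the singular $\X(r+1,n,2n-3)$. By \cite{PR2}, already for $n=3$ an explicit list would amount to a list of all Jordan algebras of rank three.
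\end{rem}

\end{document}
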